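\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\cE}{\mathcal{E}}

\title{History estimation in random recursive trees:\\ The optimal tradeoff between the two tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the arrival time of a vertex can be estimated from the shape of a uniform random recursive tree. There is an ordering that overestimates arrival times by a factor $S$ with probability $O(S^{-b})$, and underestimates them by a factor $S$ with probability $O(S^{-a})$, if and only if $1/a+1/b\ge1$. Every point of the critical curve is attained by a weighted Jordan centrality. For $a=b=2$ this removes the logarithm from the bound of B\"aumler, Briend and Jorritsma, and their open problem has a negative answer. More generally, for every upper tail with regular, at least polynomial decay, we find the best possible lower tail up to constants. The fastest possible upper tail is $\exp(-(\frac14+o(1))\log^2S)$, and the smallest confidence set for the root with error $\eps$ has size $\exp((2+o(1))\sqrt{\log(1/\eps)})$.
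\end{abstract}

\section{Introduction and main results}

The shape of a randomly grown tree retains information about the order in which its vertices appeared. The best understood question of this kind concerns the first vertex. For uniform random recursive trees, Bubeck, Devroye and Lugosi \cite{BDL} showed that the root can be placed, with probability $1-\eps$, in a set whose size does not depend on the size of the tree. Their lower bound $\exp(c\sqrt{\log(1/\eps)})$ on this size was matched, up to the value of $c$, by Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT}. See \cite{CDL} for a comparison of the usual centrality measures. Inference of the entire order was studied by Crane and Xu \cite{CX} and by Briend, Giraud, Lugosi and Sulem \cite{BGLS}.

\smallskip
B\"aumler, Briend and Jorritsma \cite{BBJ} proposed to judge an estimated order $\hs$ by the two tails of the ratio $\hs(v)/v$, uniformly in the vertex $v$ and the size of the tree. Their main result \cite[Theorem 1.3]{BBJ} states that the Jordan-2 ordering $\hs_2$ satisfies
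\begin{equation}\label{eq:bbj}
\p\big(\hs_2(v)\ge Sv\big)\asymp\frac{1+\log S}{S^2},\qquad \p\big(\hs_2(v)\le v/S\big)\asymp\frac1{S^2},
\end{equation}
in suitable ranges of $S$. For the ordinary Jordan ordering they found an upper tail of order $1/S$ and an exponential lower tail. They expected a general tradeoff, and asked whether both exponents can exceed $2$ \cite[Open problem 1.8]{BBJ}.

\smallskip
\noindent\textbf{Our contribution.\ }We prove that the tradeoff binds every estimator, and we construct estimators that meet it.
\begin{itemize}[itemsep=0pt,leftmargin=*]
\item[-] \emph{Polynomial tails.} Theorem \ref{thm:poly} identifies all attainable pairs of exponents, with no logarithmic loss. It improves \eqref{eq:bbj} to $S^{-2}$ on both sides and settles the open problem.
\item[-] \emph{General tails.} Theorem \ref{thm:general} gives a necessary and a sufficient condition for an arbitrary pair of tails to be attainable. They differ in one numerical constant, and they coincide for regular upper tails (Corollary \ref{cor:regular}).
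\item[-] \emph{The extreme case.} Theorems \ref{thm:fast} and \ref{thm:root} give the sharp constants for the fastest upper tail and for root finding. The latter sharpens the bounds of \cite{BDL,AFKLT}.
\end{itemize}

\subsection{The model}

A tree on $[n]$ is \emph{recursive} if labels increase along paths leaving the root $1$. In the random recursive tree $T_n$, each vertex $v\ge2$ independently picks its parent $\pa(v)$ uniformly from $[v-1]$. Thus $T_n$ is uniform among the $(n-1)!$ recursive trees. The \emph{fringe tree} of $v$ consists of $v$ and its descendants, and $\Fr_n(v)$ is its size.

An \emph{estimator} assigns to each tree $\rt$ on $n$ vertices a possibly random bijection $\hs$ from its vertices to $[n]$. As in \cite{BBJ}, all estimators are \emph{label-invariant}: the law of $\hs(u)$ given $\rt$ depends only on the isomorphism class of the unrooted tree $\rt$ with marked vertex $u$.

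\subsection{Weighted Jordan centralities}

Removing an edge splits a tree on $n$ vertices into two sides. Orient the edge towards the larger side, and leave it unoriented in case of a tie. Every vertex has at most one outgoing edge. Following these edges from $u$ gives a path $u=u^{(0)},\dots,u^{(\ell)}$ that ends at a centroid. For $j<\ell$, let $F_j(u)$ be the size of the smaller side of $\{u^{(j)},u^{(j+1)}\}$, and put $F_j(u)=n/2$ for $j\ge\ell$. Then $F_0(u)<\dots<F_{\ell}(u)=n/2$. For $j<\ell$, $F_j(u)$ is the Jordan centrality of $u^{(j)}$ in the convention of \cite{BBJ}. Away from the centroid, the Jordan-2 centrality is $F_0F_1$.

\begin{definition}[Weighted Jordan ordering]\label{def:weighted}
For $b>1$ and $m=\lfloor b\rfloor$, let $\hs_{[b]}$ rank the vertices in decreasing order of
\[
F_0(u)\,\big(F_1(u)\cdots F_m(u)\big)^{(b-1)/m}.
\]
\end{definition}

Ties are always broken uniformly at random. For $b=2$ the centrality is $F_0\sqrt{F_1F_2}$. It differs from Jordan-2 only in that the parent shares its weight with the grandparent.

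These orderings belong to a larger family. A \emph{profile} is a non-increasing function $A:(0,1]\to[1,\infty)$. We think of $A(\eps)$ as the error factor that may be exceeded with probability $\eps$.

\begin{definition}[Profile ordering]\label{def:profile}
For a profile $A$ and $\theta\in(0,1)$, put
\[
\pi_u(x):=\Big(1\wedge\frac{F_0(u)}{x}\Big)\prod_{j\ge1}\Big(1\wedge\frac{F_j(u)}{x}\Big)^{\theta},\qquad s(u):=\sup_{0<x\le n/2}\frac{x}{A(\pi_u(x))}.
\]
The ordering $\hs_{A,\theta}$ ranks the vertices in decreasing order of $s$.
\end{definition}

Take $A(\eps)=\eps^{-1/b}$ and $\theta=(b-1)/m$. As a function of $\log x$, the quantity $\log(x\pi_u(x)^{1/b})$ has slope $1$ for $x<F_0$ and slope $(b-1-j\theta)/b$ for $F_j<x<F_{j+1}$. Its maximum is therefore attained at $x=F_m$, which gives $s^b=F_0(F_1\cdots F_m)^\theta$. Hence $\hs_{A,\theta}=\hs_{[b]}$ for this choice.

\subsection{Main results}

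We begin with an inequality that holds for all estimators.

\begin{proposition}[Two-vertex inequality]\label{prop:two}
For every estimator $\hs$, all $2\le v\le w\le n$ and every $K>0$,
\[
\p\big(\hs(v)>K\big)+\p\big(\hs(w)\le K\big)\ \ge\ \frac{v-1}{w-1}.
\]
\end{proposition}

For polynomial tails this is the only obstruction.

\begin{theorem}[Polynomial tails]\label{thm:poly}
Let $a,b>0$. There exist an estimator $\hs$ and a constant $C$ such that
\begin{equation}\label{eq:poly}
\p\big(\hs(v)\ge Sv\big)\le \frac{C}{S^{b}}\quad\text{and}\quad \p\big(\hs(v)\le v/S\big)\le \frac{C}{S^{a}}\qquad\text{for all $n$, $v\in[n]$, $S\ge1$}
\end{equation}
if and only if $1/a+1/b\ge1$.

If $1/a+1/b=1$, then $\hs_{[b]}$ satisfies \eqref{eq:poly}. In this case, for some $c>0$, the first probability is at least $cS^{-b}$ for $1\le S\le c(n/v)^{1/b}$, and the second is at least $cS^{-a}$ for $1\le S\le cv^{1/a}$.
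\end{theorem}

In particular, $\hs_{[2]}$ has both tails of order $S^{-2}$, and no estimator has both exponents larger than $2$.

We turn to arbitrary tails. A pair of profiles $(A,B)$ is \emph{attainable} if there exist an estimator $\hs$ and a constant $C$ such that, for each $\eps\in(0,1]$,
\begin{align}
\p\big(\hs(v)>CA(\eps)v\big)&\le C\eps,\label{eq:U}\\
\p\big(\hs(v)<v/(CB(\eps))\big)&\le C\eps\label{eq:L}
\end{align}
for all sufficiently large $v$ and all $n\ge v$. For $\kappa>0$, define
\[
D_\kappa(\delta,\eps):=\begin{cases}\delta^{-1}\big(1+\log(\delta/\eps)\big),&\text{if }\delta\ge\eps,\\[3pt]
\eps^{-1}\exp\big(\kappa\sqrt{\log(\eps/\delta)}\big),&\text{if }\delta\le\eps.\end{cases}
\]
We say that $(A,B)$ satisfies $(\mathrm C_\kappa)$ if, for some $c>0$,
\[
A(\delta)B(\eps)\ge c\,D_\kappa(\delta,\eps)\qquad\text{for all }\delta,\eps\in(0,1].
\]

\begin{theorem}[General tails]\label{thm:general}
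Let $A$ and $B$ be profiles.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $(A,B)$ is attainable, then it satisfies $(\mathrm C_1)$.
\item If $(A,B)$ satisfies $(\mathrm C_\kappa)$ for some $\kappa>2$, then it is attainable. More precisely, let $\theta\in(4/\kappa^2,1)$ and $p>0$. There is a constant $C$ such that, for all $n$, $v\in[n]$ and $\eps\in(0,1]$, the ordering $\hs_{A,\theta}$ satisfies \eqref{eq:U}, and satisfies \eqref{eq:L} with right-hand side $C\eps+Cv^{-p}$.
\end{enumerate}
\end{theorem}

Call $A$ \emph{regular} if $A(\delta)\ge cA(\eps)\exp(\kappa\sqrt{\log(\eps/\delta)})$ for some $c>0$, some $\kappa>2$ and all $\delta\le\eps$. This holds, for instance, if $\eps^\gamma A(\eps)$ is non-increasing for some $\gamma>0$. It excludes upper tails that decay faster than every power.

\begin{corollary}[The optimal lower tail]\label{cor:regular}
Let $A$ be regular and let $B$ be any profile. Then $(A,B)$ is attainable if and only if, for some $c>0$,
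\[
B(\eps)\ \ge\ c\sup_{\eps\le\delta\le1}\frac{1+\log(\delta/\eps)}{\delta A(\delta)}\qquad\text{for all }\eps\in(0,1].
\]
\end{corollary}
\begin{proof}
The displayed condition is the part $\delta\ge\eps$ of $(\mathrm C_\kappa)$, which does not involve $\kappa$. It gives $A(\eps)B(\eps)\ge c/\eps$, and regularity then yields the part $\delta\le\eps$ for some $\kappa>2$.
\end{proof}

As an example, an exponential lower tail corresponds to $B(\eps)=\log(e/\eps)$. Taking $\eps=\delta^2$ in $(\mathrm C_1)$ forces $A(\delta)\ge c/\delta$. So the upper tail $1/S$ of the Jordan ordering is the best one compatible with an exponential lower tail. The next two theorems describe the opposite end of the tradeoff.

\begin{theorem}[The fastest upper tail]\label{thm:fast}
For every $\gamma<1/4$ there exist an estimator $\hs$ and a constant $C$ such that, for all $n$, $v\in[n]$ and $S\ge1$,
\[
\p\big(\hs(v)\ge Sv\big)\le Ce^{-\gamma\log^2S},\qquad \p\big(\hs(v)\le v/S\big)\le C/S.
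\]
For $\gamma>1/4$, no estimator satisfies the first bound, even if it is only required for large $v$.
\end{theorem}

Let $K(\eps)$ be the least $K$ for which some label-invariant rule selects at most $K$ vertices of $T_n$ and, for every $n$, includes vertex $1$ with probability at least $1-\eps$.

\begin{theorem}[Root finding]\label{thm:root}
As $\eps\downarrow0$,
\[
K(\eps)=\exp\Big(2\sqrt{\log(1/\eps)}+O\big(\log\log(1/\eps)\big)\Big).
\]
\end{theorem}

\noindent\textbf{Heuristics and comparison.\ }A vertex that arrives at time $w$ and attaches to one of the first $v-1$ vertices looks exactly like a vertex that arrives at time $v$ and has no child up to time $w$. Both scenarios have probability about $v/w$. Whichever rank such a vertex receives, its error factors in the two scenarios multiply to $w/v$. This is the source of the curve $1/a+1/b=1$.

The logarithm in \eqref{eq:bbj} has a different cause. The product $F_0F_1$ can be made small by shrinking either factor, and all ways of sharing the deviation are about equally likely. When each ancestor carries an exponent $\theta<1$, shrinking $F_0$ is the dominant way. The lower tail depends only on the total exponent $b-1$ of the ancestors, so spreading this exponent over more of them costs nothing.

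\subsection{Further directions}

For profiles $A$ that are not regular, Theorem \ref{thm:general} leaves a gap between $(\mathrm C_1)$ and $(\mathrm C_\kappa)$ with $\kappa>2$, and we do not have an exact criterion. The threshold $2$ in part (ii) cannot be lowered, by Proposition \ref{prop:nec}(a). We also do not determine the power of $\log(1/\eps)$ in Theorem \ref{thm:root}.

\medskip
\noindent\textbf{Organisation.\ }Section \ref{sec:upper} proves Theorem \ref{thm:general}(ii). Section \ref{sec:lower} proves Proposition \ref{prop:two} and Theorem \ref{thm:general}(i). Section \ref{sec:rest} proves the remaining theorems, and Appendix \ref{sec:app} collects standard facts on fringe trees. Constants $c,C$ may change from line to line. They never depend on $n,v,S,\delta$ or $\eps$.

\section{Performance of the profile orderings}\label{sec:upper}

\noindent\textbf{Outline.\ }We follow \cite{BBJ} in separating a local event, which concerns the centrality of $v$, from a global event, which concerns the number of central vertices. The local estimates must control the whole sequence $(F_j(v))_{j\ge0}$ at once. The main global estimate is an exponential moment bound for a weighted count of vertices. For $0<x\le n/2$, write
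\[
G_u(x):=\sum_{j\ge1}\log_+\frac{x}{F_j(u)},\qquad H_u(x):=\log_+\frac{x}{F_0(u)}+G_u(x).
\]
The function $\pi_u$ is non-increasing, and
\begin{equation}\label{eq:pi}
\pi_u(x)\le \frac{F_0(u)}{x}\,e^{-\theta G_u(x)},\qquad \pi_u(x)\le e^{-\theta H_u(x)},\qquad s(u)\ge \frac{F_0(u)}{A(1)}.
\end{equation}
Let $u=p_0,p_1,\dots,p_h=1$ be the ancestral line of $u$ in $T_n$. If $\Fr_n(p_j)<n/2$, then the first $j+1$ edges of this line are oriented towards the root. Hence, for $j\le h$,
\begin{equation}\label{eq:FFr}
F_j(u)\le\Fr_n(p_j),\qquad\text{with equality if }\Fr_n(p_j)<n/2.
\end{equation}

\subsection{The centrality of a fixed vertex}

The first lemma shows that $\pi_v(n/(3v))$ behaves like a $p$-value.

\begin{lemma}[Small centrality]\label{lem:small}
Let $v\in[n]$, $x=n/(3v)$ and $\theta,\eps\in(0,1)$. Then $\p(\pi_v(x)\le\eps)\le e^{1/(1-\theta)}\eps$.
\end{lemma}
\begin{proof}
We first show that, for integers $1\le d_0<\dots<d_{k-1}<n/2$,
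\begin{equation}\label{eq:joint}
\p\big(F_j(v)=d_j\text{ for all }j<k\big)\le x^{-k}.
\end{equation}
Put $d_{-1}=0$, $d_k=n$ and $s_j=d_j-d_{j-1}$. On this event there is a path $v=u_0,\dots,u_k$ whose edges, when deleted, leave components $C_j\ni u_j$ of sizes $s_j$. We count the recursive trees together with such a path.

Let $u_i$ be the smallest label on the path. Then $u_0>\dots>u_i<\dots<u_k$, and $u_j=\min C_j$ for $j>i$. There are $\binom{v-1}{i}$ choices for $u_1,\dots,u_i$. The other labels can be distributed among the components in
\[
\frac{(n-i-1)!}{\prod_{j\le i}(s_j-1)!\,\prod_{j>i}s_j!}
\]
ways. A fraction $\prod_{j>i}s_j/(n-d_{j-1})$ of these satisfy $\min C_{i+1}<\dots<\min C_k$. Finally, $C_j$ carries one of $(s_j-1)!$ recursive trees. Dividing by $(n-1)!$, we bound the probability in \eqref{eq:joint} by
\[
\sum_{i=0}^k\binom{v-1}{i}\frac{(n-i-1)!}{(n-1)!}\prod_{j=i+1}^k\frac1{n-d_{j-1}}\le\sum_{i=0}^k\Big(\frac vn\Big)^i\Big(\frac2n\Big)^{k-i}\le\Big(\frac{3v}{n}\Big)^k.
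\]

Now suppose that $\pi_v(x)\le\eps<1$. The number $k$ of indices with $F_j(v)<x$ is positive, and $F_0(v)\le\eps x\prod_{j=1}^{k-1}(x/F_j(v))^\theta$. Summing \eqref{eq:joint} over $d_0$ first, we obtain
\[
\p(\pi_v(x)\le\eps)\le\eps\sum_{k\ge1}\ \sum_{1\le d_1<\dots<d_{k-1}<x}\ \prod_{j=1}^{k-1}\frac{x^{\theta-1}}{d_j^{\theta}}\le\eps\exp\Big(x^{\theta-1}\sum_{1\le d<x}d^{-\theta}\Big)\le e^{1/(1-\theta)}\eps.\qedhere
\]
\end{proof}

For the next two lemmas we use the weight
\[
g(d):=(1\wedge d/x)^\beta,\qquad \beta\in(0,1],\qquad\text{which satisfies}\qquad\sum_{1\le d\le x}\frac{g(d)}d\le\frac1\beta.
\]

\begin{lemma}[Large centrality]\label{lem:large}
There is an absolute constant $C$ such that, for $2\le v\le n$, $0<x\le n/2$ and $y,z\ge0$,
\[
\p\Big(F_0(v)\ge\frac{zn}{v},\ G_v(x)\le y\Big)\le C\,\frac{n}{vx}\,e^{2\sqrt y-z/8}.
\]
\end{lemma}
\begin{proof}
Let the tree grow until time $N=2n$, and write $\Fr=\Fr_N$. For $u\ne1$, let $P(u)$ be the set of vertices strictly between $u$ and the root, and put $\omega(u)=\prod_{q\in P(u)}g(\Fr(q))$. Fringe trees only grow, so by \eqref{eq:FFr} the event in the lemma implies
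\begin{equation}\label{eq:implies}
\Fr(v)\ge zn/v\qquad\text{and}\qquad\omega(v)\ge e^{-\beta y}.
\end{equation}

We resample the history of $T_N$ as in \cite{CX}. The root receives the new label $1$. After $j$ labels have been assigned, label $j+1$ goes to an unlabeled vertex $q$ with labeled parent, chosen with probability $\Fr(q)/(N-j)$. Every increasing labeling $\sigma$ has the same probability $\prod_{q\neq1}\Fr(q)/(N-1)!$. Therefore the relabeled tree is again distributed as $T_N$, and
\begin{equation}\label{eq:resample}
\E\big[\omega(v);\,\Fr(v)=k\big]=\E\sum_{u:\,\Fr(u)=k}\omega(u)\,\p\big(\sigma(u)=v\mid T_N\big),\qquad 1\le k<N.
\end{equation}

Fix $u$ with $\Fr(u)=k$. Given the past, the waiting time $\sigma(q)-\sigma(\pa(q))$ is dominated by a geometric variable with success probability $\Fr(q)/N$. For $q\in P(u)\cup\{u\}$, the generating function of this variable at the point $(1-k/(2N))^{-1}$ equals $\Fr(q)/(\Fr(q)-k/2)$. Markov's inequality gives
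\[
\p\big(\sigma(u)\ge v\mid T_N\big)\le2\Big(1-\frac k{2N}\Big)^{v-1}\prod_{q\in P(u)}\frac{\Fr(q)}{\Fr(q)-k/2},
\]
and $(1-k/(2N))^{v-1}\le e^{-kv/(8n)}$. Given $\sigma(u)\ge v$, label $v$ goes to $u$ with probability at most $k/(N-v+1)\le2k/N$. Inserting these bounds in \eqref{eq:resample} and applying Lemma \ref{lem:facts}(c), we get
\[
\E\big[\omega(v);\,\Fr(v)=k\big]\le\frac{4}{N}\,e^{-kv/(8n)}\prod_{k<d<N}\Big(1+\frac{g(d)}{d-k/2}\Big).
\]
Since $g(d)/(d-k/2)\le g(d)/d+k/d^2$ for $d>k$, the product is at most $e^{2+1/\beta}N/x$. Summing over $k\ge zn/v$ and using \eqref{eq:implies}, we bound the probability in the lemma by $C\frac n{vx}e^{\beta y+1/\beta-z/8}$. Take $\beta=1\wedge y^{-1/2}$.
\end{proof}

\subsection{The number of central vertices}

The following lemma is the main global estimate. Products of subtree sizes along paths also drive the analysis of rumor centrality in \cite{BDL,AFKLT}, where they are counted by means of integer partitions. We use an induction on exponential moments instead, which gives the sharp constant $2$.

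\begin{lemma}[Counting lemma]\label{lem:count}
There is an absolute constant $C$ such that, for $0<x\le n/2$, $\eta\in(0,1]$ and $y,t\ge0$,
\[
\p\Big(\big|\{u\in[n]:H_u(x)\le y\}\big|>\frac C\eta\,e^{(2+\eta)\sqrt y}\Big(\frac nx+t\Big)\Big)\le e^{-t}.
\]
\end{lemma}
\begin{proof}
The claim is trivial for $x<1$. Since $H_u$ is non-decreasing, we may assume that $x$ is a positive integer. For a rooted tree, define
\[
W:=\sum_{u}\ \prod_{q}g(\Fr(q)),
\]
where $q$ runs over $u$ and its ancestors, the root excluded. By \eqref{eq:FFr}, the term of $u$ in $W(T_n)$ is at least $e^{-\beta H_u(x)}$. Hence
\begin{equation}\label{eq:countW}
\big|\{u:H_u(x)\le y\}\big|\le e^{\beta y}\,W(T_n).
\end{equation}
We have $W(T_1)=1$. For $m\ge2$, deleting the edge $\{1,2\}$ and using Lemma \ref{lem:facts}(b) gives
\begin{equation}\label{eq:rec}
W(T_m)\overset{d}{=}W(T'_{m-I})+g(I)\,W(T''_I),
\end{equation}
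where $I$ is uniform on $[m-1]$ and $T',T''$ are independent copies of the tree process.

\smallskip\noindent\emph{Step 1: a supersolution of \eqref{eq:rec}.\ }Define an increasing sequence $\Phi$ by $\Phi(1)=1$ and
\[
j\big(\Phi(j+1)-\Phi(j)\big)=g(j)\Phi(j)+\eta\Psi(j),\qquad\text{where }\Psi(j):=g(j)\Phi(j\wedge x).
\]
Put $\Phi_*=\Phi(x)$. Solving the recursion for $j<x$ and for $j\ge x$ gives
\begin{equation}\label{eq:Phi}
\Phi_*\le e^{(1+\eta)/\beta},\qquad \Phi(j)=(1+\eta)\Phi_*\,j/x-\eta\Phi_*\quad\text{for }j\ge x.
\end{equation}
Fix $m\ge2$ and let $\Delta(i)=\Phi(m-i)+g(i)\Phi(i)-\Phi(m)$. All sums in this step run over $i\in[m-1]$. Summation by parts gives
\begin{equation}\label{eq:drift}
\sum\big(\Phi(m)-\Phi(m-i)\big)=\sum\big(g(i)\Phi(i)+\eta\Psi(i)\big),\qquad\text{so}\qquad\sum\Delta(i)=-\eta\sum\Psi(i).
\end{equation}
We claim that
\begin{equation}\label{eq:var}
|\Delta(i)|\le7\Phi_*,\qquad\sum|\Delta(i)|\le14\sum\Psi(i).
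\end{equation}
The first bound holds because, for all $j$, the value $\Phi(j)$ is within $2\Phi_*$ of the linear function $(1+\eta)\Phi_*j/x$, and $0\le(1-g(j))\Phi(j)\le\Phi_*$. If $m>2x$, then $\sum\Psi(i)\ge m\Phi_*/2$, and the second bound follows from the first. If $m\le2x$, then $g(i)\Phi(i)\le4\Psi(i)$, and \eqref{eq:drift} gives $\sum|\Delta(i)|\le\sum(2g(i)\Phi(i)+\eta\Psi(i))\le9\sum\Psi(i)$.

\smallskip\noindent\emph{Step 2: exponential moments.\ }Let $\zeta=\eta/(100\Phi_*)$. By \eqref{eq:drift}, \eqref{eq:var} and the inequality $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\E e^{\zeta\Delta(I)}\le1+\zeta\,(-\eta+98\zeta\Phi_*)\,\E\Psi(I)\le1.
\]
We deduce by induction that $\E e^{\zeta W(T_m)}\le e^{\zeta\Phi(m)}$ for all $m$. Indeed, since $g\le1$, Jensen's inequality and the induction hypothesis give $\E e^{\zeta g(i)W(T_i)}\le e^{\zeta g(i)\Phi(i)}$ for $i<m$. By \eqref{eq:rec}, it follows that $\E e^{\zeta W(T_m)}\le e^{\zeta\Phi(m)}\E e^{\zeta\Delta(I)}\le e^{\zeta\Phi(m)}$.

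Consequently, with probability at least $1-e^{-t}$,
\[
W(T_n)\le\Phi(n)+t/\zeta\le e^{(1+\eta)/\beta}\big(2n/x+100t/\eta\big).
\]
Combine this with \eqref{eq:countW} and take $\beta=1\wedge y^{-1/2}$.
\end{proof}

In the other direction we need a variant of \cite[Lemma 2.16]{BBJ}.

\begin{lemma}[Enough central vertices]\label{lem:enough}
For $j\in[n]$, we have $\p\big(|\{u:F_0(u)\ge n/(32j)\}|<j\big)\le4^{-j}$.
\end{lemma}
\begin{proof}
If $2j>n$, every vertex is counted. Otherwise, delete the edges of $T_{2j}$ from $T_n$, and let $X_u$ be the size of the component of $u\in[2j]$. By Lemma \ref{lem:facts}(a), any $j$ specified components are all smaller than $n/(32j)$ with probability at most $16^{-j}$. So, with probability at least $1-\binom{2j}{j}16^{-j}\ge1-4^{-j}$, at least $j+1$ vertices $u\in[2j]$ have $X_u\ge n/(32j)$. Now $F_0(u)\ge X_u\wedge(n/2)$, unless the outgoing edge of $u$ lies in the component of $u$. In that case $X_u>n/2$, which happens for at most one $u$.
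\end{proof}

For the rest of this section, assume that $A(\delta)B(\eps)\ge c_0D_\kappa(\delta,\eps)$ for all $\delta,\eps$, where $c_0\in(0,1]$ and $\kappa\sqrt\theta>2$. We write $\hs=\hs_{A,\theta}$. Taking $\eps=1$ shows that, with $c_1=c_0/B(1)$,
\begin{equation}\label{eq:Alow}
A(\delta)\ge c_1\exp\big(\kappa\sqrt{\log(1/\delta)}\big).
\end{equation}

\subsection{Upper tail}

\begin{lemma}\label{lem:global}
There exist $\rho<1$ and $C$ such that, for all $n$ and all $K\ge1$,
\[
\p\big(|\{u:s(u)\ge n/K\}|>CK\big)\le(1+\log K)\exp(-K^{1-\rho}).
\]
\end{lemma}
\begin{proof}
Choose $\eta\in(0,1]$ with $\rho:=(2+\eta)/(\kappa\sqrt\theta)<1$, and let $x_i=e^{-i}n/2$. If $s(u)\ge n/K$, then $A(\pi_u(x))\le2Kx/n$ for some $x\le n/2$. Take $i\ge1$ with $x_i<x\le x_{i-1}$. By monotonicity, $1\le A(\pi_u(x_i))\le Ke^{1-i}$. Hence $i\le1+\log K$. By \eqref{eq:pi} and \eqref{eq:Alow}, we also have $H_u(x_i)\le y_i$, where $y_i$ is defined by $\exp(\kappa\sqrt{\theta y_i})=Ke^{1-i}/c_1$.

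Apply Lemma \ref{lem:count} to each pair $(x_i,y_i)$ with $t=K^{1-\rho}$. Outside an event of probability at most $(1+\log K)e^{-t}$, the number of vertices in question is at most
\[
C\sum_{1\le i\le1+\log K}(Ke^{-i})^\rho\big(e^i+K^{1-\rho}\big)\le C'K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii), upper tail]
Let $\eps<1$ and $K=3A(\eps)v$. If $\pi_v(n/(3v))>\eps$, then $s(v)\ge n/K$, so $\hs(v)\le|\{u:s(u)\ge n/K\}|$. Lemmas \ref{lem:small} and \ref{lem:global} give
\[
\p\big(\hs(v)>CK\big)\le e^{1/(1-\theta)}\eps+(1+\log K)\exp(-K^{1-\rho}).
\]
The last term is at most $C\eps$, because $K\ge c_1\exp(\kappa\sqrt{\log(1/\eps)})$ by \eqref{eq:Alow}.
\end{proof}

\subsection{Lower tail}

\begin{lemma}\label{lem:score}
Let $Q=32e/c_0$. For $2\le v\le n$ and $\eps\in(0,1]$, we have $\p\big(s(v)>QB(\eps)n/v\big)\le C\eps$.
\end{lemma}
\begin{proof}
On this event, $x/A(\pi_v(x))>QB(\eps)n/v$ for some $x\le n/2$, and in particular $x>n/v$. Let $x_i=e^in/v$, and take the integer $i\ge0$ with $x_i\le x<x_{i+1}$. Then $A(\pi_v(x_i))B(\eps)\le c_0e^i/32$. Put
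\[
m=\lfloor F_0(v)v/n\rfloor,\qquad r=\lfloor G_v(x_i)\rfloor,\qquad\delta=1\wedge\big((m+1)e^{-i-\theta r}\big).
\]
By \eqref{eq:pi}, $\pi_v(x_i)\le\delta$. Therefore $A(\delta)B(\eps)\le c_0e^i/32$, and so $D_\kappa(\delta,\eps)\le e^i/32$. We claim that
\begin{equation}\label{eq:triple}
e^{-i}\le\eps\exp\Big(\frac{m+1}{32}+\kappa\sqrt{\log(m+1)}-\kappa\sqrt{\theta r}\Big).
\end{equation}

\noindent\emph{Case 1: $\delta\ge\eps$.\ }Here $1\le1+\log(\delta/\eps)\le\delta e^i/32\le(m+1)e^{-\theta r}/32$. Thus $\theta r\le\log(m+1)$ and $e^{-i}\le\delta\le\eps e^{(m+1)/32}$, which gives \eqref{eq:triple}.

\smallskip\noindent\emph{Case 2: $\delta<\eps$.\ }Here $\delta=(m+1)e^{-i-\theta r}$ and $\exp(\kappa\sqrt{\log(\eps/\delta)})\le\eps e^i$. In particular $\eps e^i\ge1$, so $\log(\eps/\delta)\ge\theta r-\log(m+1)$. Hence $\sqrt{\log(\eps/\delta)}\ge\sqrt{\theta r}-\sqrt{\log(m+1)}$, which again gives \eqref{eq:triple}.

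\smallskip
We take a union bound over all triples $(i,m,r)$ that satisfy \eqref{eq:triple} and $x_i\le n/2$. By Lemma \ref{lem:large}, each contributes at most $Ce^{-i}e^{2\sqrt{r+1}-m/8}$. The sum over $i$ is geometric, so the total is at most
\[
C\eps\sum_{m,r\ge0}\exp\Big(-\frac m{16}+2\sqrt{r+1}-\kappa\sqrt{\theta r}\Big).
\]
This series converges because $\kappa\sqrt\theta>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii), lower tail]
By Lemma \ref{lem:enough} and the last inequality in \eqref{eq:pi}, every $j\in[n]$ satisfies
\begin{equation}\label{eq:rank}
\p\big(\hs(v)\le j\big)\le\p\Big(s(v)\ge\frac n{32A(1)j}\Big)+4^{-j}.
\end{equation}
We may assume that $v$ is large, by adjusting the constant in $Cv^{-p}$. Let $j=\lfloor v/(64A(1)QB(\eps))\rfloor$ and $j_0=\lceil p\log v\rceil\le v$. If $j\ge j_0$, then \eqref{eq:rank} and Lemma \ref{lem:score} give $\p(\hs(v)\le j)\le C\eps+v^{-p}$.

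If $j<j_0$, we apply \eqref{eq:rank} with $j_0$. Put $K=32A(1)j_0$. If $s(v)\ge n/K$, then $1\le A(\pi_v(x))\le2Kx/n\le K$ for some $x\le n/2$. By \eqref{eq:pi} and \eqref{eq:Alow},
\[
\Fr_n(v)\ge F_0(v)\ge x\pi_v(x)\ge\frac n{2K}\exp\big(-\kappa^{-2}\log^2(K/c_1)\big)\ge\frac n{\sqrt v},
\]
since $K=O(\log v)$. By Lemma \ref{lem:facts}(a), this has probability at most $e^{1-(v-1)/\sqrt v}$. Hence $\p(\hs(v)\le j)\le\p(\hs(v)\le j_0)\le Cv^{-p}$.
\end{proof}

\section{Lower bounds for arbitrary estimators}\label{sec:lower}

All recursive trees are equally likely, so an estimator cannot detect a relabeling that keeps the tree recursive. This principle also underlies the lower bounds in \cite{BGLS,BBJ}, where it is applied to vertices whose labels have the same order of magnitude. We apply it across scales, first to a fringe tree and then to a path.

\subsection{Moving a fringe tree}

\begin{lemma}\label{lem:fringe}
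Fix an estimator $\hs$, integers $2\le v\le n$ and $k\ge1$, and a set $J\subseteq[n]$. There is a number $\mu\ge0$ such that, for every integer $w\in[v,n]$,
\[
\p\big(\pa(w)<v,\ \Fr_n(w)=k,\ \hs(w)\in J\big)=\mu\binom{n-w}{k-1}.
\]
\end{lemma}
\begin{proof}
A recursive tree with $\pa(w)<v$ and $\Fr_n(w)=k$ is encoded bijectively by four pieces of data:
\begin{itemize}[itemsep=0pt]
\item[-] the set of $k-1$ strict descendants of $w$, a subset of $(w,n]$;
\item[-] the fringe tree of $w$, relabeled increasingly by $[k]$;
\item[-] the rest of the tree, relabeled increasingly by $[n-k]$;
\item[-] the parent of $w$, an element of $[v-1]$.
\end{itemize}
The last three range over a set that does not depend on $w$. They determine the isomorphism class of the tree marked at $w$, and therefore the law of $\hs(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Since $\binom{n-v}{k-1}\ge\binom{n-w}{k-1}$, summing Lemma \ref{lem:fringe} over $k$ gives
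\begin{equation}\label{eq:exchange}
\p\big(\hs(v)>K\big)\ge\p\big(\pa(w)<v,\ \hs(w)>K\big).
\end{equation}
The right-hand side is at least $(v-1)/(w-1)-\p(\hs(w)\le K)$.
\end{proof}

\subsection{Moving a path}

In the rest of this section, $A,B\ge1$ are numbers. An estimator has property $\mathrm U(A,\delta)$ if $\p(\hs(v)>Av)\le\delta$ for all sufficiently large $v$ and all $n\ge v$. It has property $\mathrm L(B,\eps)$ if $\p(\hs(v)<v/B)\le\eps$ in the same sense.

For $\mathbf u=(u_1<\dots<u_k)$ in $(v,n]$, define
\[
\cE_{\mathbf u}:=\{\pa(u_1)\le v,\ \pa(u_{i+1})=u_i\text{ for }i<k\},\qquad\text{so that}\qquad\p(\cE_{\mathbf u})\ge\frac v{\prod_iu_i}.
\]
For fixed $v$, distinct tuples with the same last entry give disjoint events.

\begin{lemma}\label{lem:path}
Assume $\mathrm U(A,\delta)$, and let $k\ge1$ and $R$ satisfy $2^{k+2}k!\,\delta R\le1$. For all large $v$, all $n$, and every $k$-tuple $\mathbf u$ in $(2v,n]$ with $\prod_i(u_i/(2v))\le R$,
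\[
\p\big(\cE_{\mathbf u},\ \hs(u_k)\le2Av\big)\ge\frac v{2\prod_iu_i}.
\]
\end{lemma}
\begin{proof}
Let $\mathbf u'$ be an increasing $k$-tuple in $(v,2v]$. Consider the permutation that sends each $u_i$ to $u_i'$ and is increasing on the other labels. It fixes $[v]$, and we claim that it maps $\cE_{\mathbf u}$ into $\cE_{\mathbf u'}$.

To see that the image is recursive, we only need to check a child $q$ of $u_i$ outside $\mathbf u$. At least $u_i-i$ labels outside $\mathbf u$ are smaller than $q$. Only $u_i'-i\le u_i-i$ labels outside $\mathbf u'$ are smaller than $u_i'$. So the image of $q$ exceeds $u_i'$, as required.

The map is injective, so label invariance gives $\p(\cE_{\mathbf u},\hs(u_k)>2Av)\le\p(\cE_{\mathbf u'},\hs(u'_k)>2Av)$. Averaging over $\mathbf u'$ and using disjointness, we obtain for large $v$ that
\[
\p\big(\cE_{\mathbf u},\ \hs(u_k)>2Av\big)\le\binom vk^{-1}\sum_{v<w\le2v}\p\big(\hs(w)>2Av\big)\le\frac{2v\,k!\,\delta}{v^k}\le\frac v{2\prod_iu_i}.\qedhere
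\]
\end{proof}

We will use the following consequence of Stirling's formula. As $\lambda\to\infty$,
\begin{equation}\label{eq:stirling}
\frac{y^k}{(k!)^2}\ge e^{2\sqrt\lambda}\lambda^{-O(1)}\qquad\text{if }k=\lfloor\sqrt\lambda\rfloor\text{ and }y=\lambda-O(\sqrt\lambda\log\lambda).
\end{equation}
Here $y^k/(k!)^2$ is the volume of $\{0<d_1<\dots<d_k:\sum_id_i\le y\}$.

\begin{proposition}\label{prop:nec}
There are absolute constants $c,C,\delta_0>0$ with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If an estimator satisfies $\mathrm U(A,\delta)$ with $\delta=e^{-\lambda}\le\delta_0$, then $A\ge e^{2\sqrt\lambda}\lambda^{-C}$.
\item If an estimator satisfies $\mathrm U(A,\delta)$ and $\mathrm L(B,\eps)$ with $\delta,\eps\le1/8$, then $AB\ge cD_1(\delta,\eps)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $k=\lfloor\sqrt\lambda\rfloor$ and $y=\lambda-\log(2^{k+2}k!)$. We apply Lemma \ref{lem:path} with $R=e^y$, taking $n$ so large that all tuples allowed there fit in $[n]$. At most $2Av$ vertices have rank at most $2Av$. By disjointness,
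\[
2Av\ge\sum_{\mathbf u}\p\big(\cE_{\mathbf u},\ \hs(u_k)\le2Av\big)\ge\frac v2\sum_{\mathbf u}\frac1{\prod_iu_i}.
\]
In the coordinates $d_i=\log(u_i/(2v))$, the last sum is a Riemann sum, and it converges to $y^k/(k!)^2$ as $v\to\infty$. Now apply \eqref{eq:stirling}.

\smallskip\noindent(b) \emph{Case 1: $\eps\le\delta$.\ }Let $v$ be large and $w=\lfloor v/(4\delta)\rfloor$, so that $\p(\pa(w)<v)\ge7\delta/2$. The event $\{\Fr_n(w)\le4n/w\}$ is independent of $\pa(w)$, and has probability at least $7/8$ by Lemma \ref{lem:facts}(a). Together with \eqref{eq:exchange}, this gives
\[
\p\big(\pa(w)<v,\ \Fr_n(w)\le4n/w,\ \hs(w)\le Av\big)\ge\tfrac{49}{16}\delta-\delta\ge2\delta.
\]
Let $w'=w\vee(\lfloor ABv\rfloor+1)$, so that $\p(\hs(w')\le Av)\le\eps$. For $k\le4n/w$,
\[
\binom{n-w'}{k-1}\Big/\binom{n-w}{k-1}\ge\Big(1-\frac{w'-w}{n-w-4n/w}\Big)^{4n/w}\ \xrightarrow[n\to\infty]{}\ \exp\Big(-\frac{4(w'-w)}{w-4}\Big).
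\]
Lemma \ref{lem:fringe} therefore yields $\eps\ge2\delta\exp(-5(w'-w)/w)$. Hence $w'>w$ and $ABv+1\ge w(1+\frac15\log(\delta/\eps))$. Letting $v\to\infty$ gives $AB\ge D_1(\delta,\eps)/20$.

\smallskip\noindent\emph{Case 2: $\delta<\eps$.\ }Put $y=\log(\eps/\delta)$ and $M=e^{\sqrt y}/\eps=D_1(\delta,\eps)$. Since $\mathrm U(A,\eps)$ also holds, Case 1 gives $AB\ge1/(20\eps)$. So we may assume that $y$ exceeds a large absolute constant. If $\log(1/\eps)\le0.9\sqrt y$, then (a) gives $AB\ge A\ge e^{1.9\sqrt y}\ge M$.

Otherwise, suppose for a contradiction that $AB\le M$. Let
\[
h=1.9\sqrt y\le\log M,\qquad m=\lfloor\sqrt y/2\rfloor,\qquad w=\lfloor2Mv\rfloor+1.
\]
Consider the tuples $2v<u_1<\dots<u_m\le2ve^h$, completed by $u_{m+1}=w$. Lemma \ref{lem:path} applies to them with $k=m+1$ and $R=2Me^{mh}$, because $\delta R\le2e^{\sqrt y-y/20}$ and $2^{k+2}k!=e^{o(y)}$. As $2Av<w/B$,
\[
\eps\ge\p\big(\hs(w)\le2Av\big)\ge\frac v{2w}\sum_{u_1,\dots,u_m}\frac1{u_1\cdots u_m}\ \xrightarrow[v\to\infty]{}\ \frac{h^m}{4M\,m!}\ge\eps\,\frac{10^m\,e^{-\sqrt y}}{4e\sqrt m}.
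\]
In the last step we used $m!\le e\sqrt m\,(m/e)^m$ and $eh/m\ge3.8e>10$. Since $\sqrt{10}>e$, the right-hand side exceeds $\eps$ for large $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Let the profiles $(A,B)$ be attained with constant $C\ge1$. For $\delta,\eps\le1/(8C)$, Proposition \ref{prop:nec}(b) gives $C^2A(\delta)B(\eps)\ge cD_1(C\delta,C\eps)=(c/C)D_1(\delta,\eps)$. Replacing a larger $\delta$ or $\eps$ by $1/(8C)$ changes $A$, $B$ and $D_1$ by bounded factors only.
\end{proof}

\section{Proofs of Theorems \ref{thm:poly}, \ref{thm:fast} and \ref{thm:root}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
\emph{Necessity.\ }Assume \eqref{eq:poly}. Proposition \ref{prop:two} with $v=2$, $K=2t^{1/b}$ and $w=\lceil2t^{1/a+1/b}\rceil$ gives $2C/t\ge t^{-1/a-1/b}/2$ for all $t\ge1$. Hence $1/a+1/b\ge1$.

\smallskip\noindent\emph{Sufficiency.\ }By increasing $a$ and $b$, we may assume that $1/a+1/b=1$. Let $A(\delta)=\delta^{-1/b}$ and $B(\eps)=\eps^{-1/a}$. Then
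\[
A(\delta)B(\eps)=\delta^{-1}(\delta/\eps)^{1/a}=\eps^{-1}(\eps/\delta)^{1/b},
\]
so $(\mathrm C_\kappa)$ holds for every $\kappa$. Theorem \ref{thm:general}(ii) thus applies with $\theta=(b-1)/\lfloor b\rfloor$, for which $\hs_{A,\theta}=\hs_{[b]}$. Taking $p=a$, we get the bounds $CS^{-b}$ and $CS^{-a}+Cv^{-a}$ for the two tails. The lower tail vanishes for $S>v$, and $v^{-a}\le S^{-a}$ otherwise. This proves \eqref{eq:poly}.

\smallskip\noindent\emph{Matching lower bounds.\ }Note that $a(b-1)=b$ and $b(a-1)=a$. Let $M$ be a large constant. For $v\ge2$ and $MS^bv\le n$, Proposition \ref{prop:two} with $K=Sv$ and $w=\lceil MS^bv\rceil$, together with \eqref{eq:poly}, gives
\[
\p\big(\hs(v)>Sv\big)\ge\Big(\frac1{2M}-\frac C{M^a}\Big)S^{-b}.
\]
The case $v=1$ follows from $v=2$, because swapping the labels $1$ and $2$ shows that $\hs(1)$ and $\hs(2)$ have the same law. For $w\ge2MS^a$, the choice $K=w/S$ and $v=\lfloor w/(MS^a)\rfloor$ gives
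\[
\p\big(\hs(w)\le w/S\big)\ge\Big(\frac1{4M}-\frac C{M^b}\Big)S^{-a}.
\]
Both constants are positive for large $M$, since $a,b>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Choose $\kappa>2$ with $\gamma<\kappa^{-2}$. The profiles $A(\delta)=\exp(\kappa\sqrt{\log(1/\delta)})$ and $B(\eps)=1/\eps$ satisfy $(\mathrm C_\kappa)$. Theorem \ref{thm:general}(ii) with $p=1$ then gives both bounds, as in the previous proof. Conversely, the first bound implies $\mathrm U(S,Ce^{-\gamma\log^2S})$ for every $S$. Proposition \ref{prop:nec}(a) yields $\log S\ge(2\sqrt\gamma-o(1))\log S$ as $S\to\infty$, so $\gamma\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
Let $\lambda=\log(1/\eps)$ be large.

\smallskip\noindent\emph{Upper bound.\ }We select the vertices with the smallest values of $H_u(n/3)$. Put $y=\lambda+4\sqrt\lambda$ and $\theta=1-\lambda^{-1/2}$. By \eqref{eq:pi} and Lemma \ref{lem:small},
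\[
\p\big(H_1(n/3)>y\big)\le e^{\sqrt\lambda-\theta y}\le\eps/2.
\]
Apply Lemma \ref{lem:count} with $\eta=\lambda^{-1/2}$ and $t=\lambda+1$, noting that $\sqrt y\le\sqrt\lambda+2$. With probability at least $1-\eps/2$, at most $C\lambda^{3/2}e^{2\sqrt\lambda}$ vertices satisfy $H_u(n/3)\le y$. Hence $K(\eps)\le C\lambda^{3/2}e^{2\sqrt\lambda}$.

\smallskip\noindent\emph{Lower bound.\ }As in \cite{BDL}, we hide the root at the end of a path, but we now sum over all paths. Consider a rule that selects a set $\mathcal S$ of size at most $K$ with error at most $\eps$. For positive integers $j_1<\dots<j_k$, let $\cE_{\mathbf j}$ be the event that $1,j_1+1,\dots,j_k+1$ is a path in $T_n$. It has probability $1/\prod_ij_i$.

On this event, relabel the path by $k+1,k,\dots,1$, and relabel the other vertices increasingly by $k+2,\dots,n$. This maps $\cE_{\mathbf j}$ injectively into the set of recursive trees, and sends $j_k+1$ to the root. Hence $\p(\cE_{\mathbf j},\,j_k+1\notin\mathcal S)\le\p(1\notin\mathcal S)\le\eps$. Each vertex has a single path to the root, so for large $n$,
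\[
K\ge\E|\mathcal S|\ge\sum_{\mathbf j}\Big(\frac1{\prod_ij_i}-\eps\Big)\ge\frac12\sum_{\mathbf j}\frac1{\prod_ij_i},
\]
where the sums run over the $k$-tuples with $\prod_ij_i\le1/(2\eps)$.

Take $k=\lfloor\sqrt\lambda\rfloor$ and $y=\lambda-\log(2e)-2k\log k$. To real numbers $k^2<z_1<\dots<z_k$ with $\sum_i\log(z_i/k^2)\le y$, associate the increasing tuple $j_i=\lfloor z_i\rfloor+i-1$. Since $j_i\le(1+1/k)z_i$, we have $\prod_ij_i\le e\prod_iz_i\le1/(2\eps)$. The preimage of each tuple has volume at most $1$. Therefore
\[
\sum_{\mathbf j}\frac1{\prod_ij_i}\ge\frac1e\int\prod_{i=1}^k\frac{\mathrm dz_i}{z_i}=\frac{y^k}{e\,(k!)^2},
\]
and \eqref{eq:stirling} completes the proof.
\end{proof}

\appendix
\section{Standard facts on fringe trees}\label{sec:app}

\begin{lemma}\label{lem:facts}
The following hold for $n\ge2$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Let $2\le M\le n$. Delete the edges of $T_M$ from $T_n$, and let $X_u$ be the size of the component of $u\in[M]$. Any $j<M$ specified variables $X_u$ take prescribed values with probability at most $(M/n)^j$. Moreover, $\p(\Fr_n(M)\ge z)\le e^{1-z(M-1)/n}$ for $z>0$.
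\item The size $\Fr_n(2)$ is uniform on $[n-1]$. Given this size, the two sides of the edge $\{1,2\}$, relabeled increasingly, are independent random recursive trees.
\item For $n>d_1>\dots>d_\ell\ge1$, the expected number of paths $1,q_1,\dots,q_\ell$ in $T_n$ with $\Fr_n(q_i)=d_i$ for all $i$ equals $1/(d_1\cdots d_\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $T_M$, prescribe the sizes $x_1,\dots,x_M$ of the components. Their label sets can be chosen in $(n-M)!/\prod_u(x_u-1)!$ ways, and the recursive trees on these sets in $\prod_u(x_u-1)!$ ways. So $(X_1,\dots,X_M)$ is uniform among the $\binom{n-1}{M-1}$ compositions of $n$, and given the sizes the components are independent and uniform. The case $M=2$ is (b).

Prescribing $j$ parts leaves at most $\binom{n-j-1}{M-j-1}\le(M/n)^j\binom{n-1}{M-1}$ compositions. Also $\Fr_n(M)=X_M$, and for integers $0\le k<n$,
\[
\p(X_M>k)=\binom{n-1-k}{M-1}\Big/\binom{n-1}{M-1}\le e^{-k(M-1)/n}.
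\]
This proves (a).

For (c), fix a recursive tree $\rt$ on $[d]$ with $d<n$. There are $\binom{n-1}{d}(n-d-1)!=(n-1)!/d!$ pairs consisting of a recursive tree on $[n]$ and a child of its root whose fringe tree relabels to $\rt$. The expected number of such children in $T_n$ is thus $\p(T_d=\rt)/d$, and (c) follows by induction on $\ell$.
\end{proof}

\end{document}
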